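\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\Nr}{\mathsf{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Vect}{\mathsf{Vect}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
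\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Non semi-simple spin TQFTs from unrolled quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchet, Costantino, Geer and Patureau-Mirand used quantum $\slt$ at $q=e^{i\pi/r}$, with $r$ divisible by $4$, to define invariants of closed $3$-manifolds with a $\C/2\Z$-spin structure. We extend these invariants to graded TQFTs. The construction works for every simple Lie algebra and every root of unity at which the quantum group is defined. We compute the graded dimensions of the state spaces of admissible surfaces, and we show that the admissibility condition on cobordisms cannot be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Invariants of closed $3$-manifolds with a class in $H^1(M;\C/2\Z)$ were obtained in \cite{CGP} from unrolled quantum $\slt$ at $q=e^{i\pi/r}$, for $r$ not divisible by $4$. They were extended to graded TQFTs in \cite{BCGP}. De Renzi \cite{D} then built TQFTs from any relative modular category, and this was applied in \cite{DGP} to simple Lie algebras at odd roots of unity. When $4$ divides $r$, the invertible module which generates the periodicity has twist $-1$, and this theory does not apply unless the grading is coarsened to $\C/\Z$, as in \cite{CDGG}. Blanchet, Costantino, Geer and Patureau-Mirand \cite{Spin} kept the full grading and obtained an invariant $\Nr_r$ of closed manifolds with a $\C/2\Z$-spin structure. They raised the problem of constructing the corresponding TQFTs. As far as we know it has remained open.

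We solve this problem in all ranks and at all roots of unity. Let $\mathfrak g$ be a simple Lie algebra with root lattice $Q$, and let $q$ be a root of unity with $q^{\brk{\alpha,\alpha}}\neq1$ for every root $\alpha$. We observe that the twist on the periodicity group is always represented by an element $v$ of order at most two in $G=\mathfrak h^*/Q$, a kind of Wu class. We obtain an invariant of closed manifolds with a $G$-spin structure, and we extend it to a symmetric monoidal functor with values in finite dimensional graded vector spaces (Theorems \ref{T:inv}, \ref{T:tqft} and \ref{T:qg}). A Verlinde formula gives the graded dimensions of the state spaces of admissible surfaces. For $\slt$ and $4\mid r$ the invariant is a normalization of $\Nr_r$, and a surface of genus $n\geq2$ with a non-integral spin structure has a state space of dimension $(r^3/2)^{n-1}$. The functor is defined on admissible cobordisms, and we prove that no TQFT defined on all cobordisms can give the same invariant.

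Spin TQFTs in the semi-simple case are due to Blanchet and Masbaum \cite{BM}; see also \cite{GR}, and \cite{BBC} for generalized spin structures. We use the universal construction of \cite{BHMV}. The grading by the periodicity group and the use of auxiliary generic strands come from \cite{CGP,BCGP,D}, and the birth move comes from \cite{Spin}. The new point in the construction is to let periodic strands start at points of the spin covering. This produces the grading and its signs even when the twist on these strands is not trivial. Unlike \cite{D}, we do not treat manifolds with corners.

\section{Decorated $G$-spin manifolds}

\subsection{$G$-spin structures}
All manifolds are smooth and oriented. Fix an abelian group $G$ and an element $v\in G$ with $2v=0$.

\begin{defi}
A \emph{$G$-spin structure} on a $3$-manifold is a principal $G$-covering $\sigma$ of its bundle of oriented frames, whose holonomy along the non-trivial loop of a fiber is $v$. For a surface $\Sigma$ we use the frames of $\R\oplus T\Sigma$.
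\end{defi}

For $G=\C/2\Z$ and $v=\bar1$, the isomorphism classes of such coverings are the structures of \cite{Spin}. We keep the coverings themselves, so that gluing along a surface is unambiguous.

The following facts are proved as in \cite[Section 1]{Spin}. A framed oriented knot $\gamma$ lifts to the frame bundle, so it has a holonomy $\sigma(\gamma)\in G$. On an open subset $U$ of $S^3$, a structure is determined up to isomorphism by the class $\omega\in H^1(U;G)$ such that
\begin{equation}\label{E:hol}
\sigma(\gamma)=\omega(\gamma)+(\fr(\gamma)+1)v,
\end{equation}
where $\fr(\gamma)$ is the framing number. A structure extends over a solid torus glued to the boundary if and only if the meridian of the solid torus, framed by the boundary, has holonomy $v$. The extension is then unique.

We resolve the anomaly with $p_1$-structures, as in \cite{BHMV,BM}. A $p_1$-structure $\xi$ on a closed $3$-manifold $M=\partial W$ has the invariant $s(\xi)=3\sign(W)-p_1(W,\xi)\in\Z$. It extends over $4$-dimensional handles of index $1$, $2$ or $3$, and after a surgery we always use a $p_1$-structure obtained in this way. Thus $s$ increases by three times the signature of the trace of the surgery. This signature is zero for handles of index $1$ and $3$.

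\subsection{Relative spin modular categories}
Let $\cat$ be a $\C$-linear abelian ribbon category with $\End(\unit)=\C$, finite dimensional morphism spaces and objects of finite length. We treat $\cat$ as strict, and write $c$ for its braiding and $F$ for its Reshetikhin--Turaev functor.

An \emph{m-trace} is a family of linear forms $\mt_P:\End(P)\to\C$, for $P$ projective, which is cyclic and compatible with partial traces. Set $\qd(P)=\mt_P(\Id_P)$. If a closed colored ribbon graph $T\subset S^3$ has a projective edge, then cutting this edge and applying $\mt\circ F$ gives an isotopy invariant $F'(T)$, independent of the edge \cite{GPT,GPV}. If $\mt\neq0$ and $V$ is simple and projective, then $\qd(V)=\qd(V^*)\neq0$, because every projective $P$ is a retract of $P\otimes V^*\otimes V$.

\begin{defi}\label{D:cat}
Suppose that $\cat=\bigoplus_{g\in G}\cat_g$ is $G$-graded and has a non-zero m-trace. It is a \emph{relative spin modular category} if we are given a subset $X\subset G$, an abelian group $Z$, objects $\ve^z\in\cat_0$ for $z\in Z$, and a bicharacter $\psi:Z\times G\to\C^*$ such that the following hold. Elements of $G\setminus X$ are called \emph{generic}.
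\begin{enumerate}
\item[(A1)] We have $X=-X=X+v$, and finitely many translates of $X$ never cover $G$. For generic $g$, the category $\cat_g$ is non-zero and semi-simple.
\item[(A2)] We have $\ve^0=\unit$ and $\ve^z\otimes\ve^{z'}=\ve^{z+z'}$. The double braiding of $\ve^z$ with an object of $\cat_g$ is the scalar $\psi(z,g)$. For generic $g$, the group $Z$ acts freely on the isomorphism classes of simple objects of $\cat_g$, with finitely many orbits. We choose a set $I_g$ of representatives and define the \emph{Kirby color} $\Omega_g=\sum_{V\in I_g}\qd(V)V$.
\item[(A3)] The twist of $\ve^z$ is $\psi(z,v)$.
\item[(A4)] There is $\zeta\in\C^*$ with the following property. Let $g,h$ be generic, let $V,V'\in\cat_g$ be simple, and let $f\in\End(V\otimes V'^*)$ be given by a $0$-framed circle colored by $\Omega_h$ around the two strands. Then $f=0$ if $V$ and $V'$ lie in different orbits, and $f=\zeta\qd(V)^{-1}\operatorname{coev}_V\circ\operatorname{ev}_V$ if $V=V'$.
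\end{enumerate}
\end{defi}

For $v=0$ these are the axioms of De Renzi \cite{D}. The braiding of $\ve^z$ with $\ve^{z'}$ is a scalar $\chi(z,z')$. This defines a bicharacter with $\chi(z,z')\chi(z',z)=1$, and
\begin{equation}\label{E:dim}
\dim\ve^z=\chi(z,z)\psi(z,v)=\pm1 .
\end{equation}
Let $\Vect_Z$ be the category of finite dimensional $Z$-graded vector spaces, with the symmetry $x\otimes y\mapsto\chi(z,z')\,y\otimes x$ for $x,y$ of degrees $z,z'$. For $V$ simple, let $S(W,V)$ be the scalar by which a positive $0$-framed meridian colored by $W$ acts on $V$.

\subsection{Unrolled quantum groups}\label{SS:qg}
Let $\mathfrak g$ be a simple complex Lie algebra with simple roots $\alpha_i$ and root lattice $Q\subset\mathfrak h^*$. Short roots have square length $2$. Let $q=e^{i\pi\tau}$ with $\tau$ rational, and write $q^x=e^{i\pi\tau x}$. Our only assumption is that $q^{\brk{\alpha,\alpha}}\neq1$ for every root $\alpha$; without it the relation \eqref{E:EF} below has no meaning. Let $r$ be the order of $q^2$ and $r_\alpha$ the order of $q^{\brk{\alpha,\alpha}}$.

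Let $\BB$ be the Nichols algebra with braiding matrix $(q^{\brk{\alpha_i,\alpha_j}})$. By \cite{H1} it has a PBW basis with one generator of degree $\alpha$ and height $r_\alpha$ for each $\alpha$ in a set $\Phi^+$. This is the set of positive roots of $\mathfrak g$, except for $G_2$ with $q^2=-1$. In that case the braiding has type $A_2$ and $\Phi^+=\{\alpha_1,\alpha_2,\alpha_1+\alpha_2\}$. The top degree of $\BB$ is $\delta=\sum_{\alpha\in\Phi^+}(r_\alpha-1)\alpha$, and
\begin{equation}\label{E:pivot}
q^{-\brk{\delta,\alpha_i}}=q^{\brk{\alpha_i,\alpha_i}}.
\end{equation}
Indeed, the $i$-th reflection permutes the positive roots other than $\alpha_i$, so $\brk{\delta,\alpha_i}=(r_{\alpha_i}-1)\brk{\alpha_i,\alpha_i}$. In the exceptional case both sides of \eqref{E:pivot} are $-1$.

A \emph{weight module} is a finite dimensional $\mathfrak h^*$-graded space with operators $E_i$ and $F_i$ of degrees $\alpha_i$ and $-\alpha_i$. Each of the two families satisfies the relations of $\BB$, and
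\begin{equation}\label{E:EF}
[E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{q_i-q_i^{-1}},\qquad q_i=q^{\brk{\alpha_i,\alpha_i}/2},
\end{equation}
where $K_\beta$ acts on weight $\mu$ by $q^{\brk{\beta,\mu}}$. The tensor product is defined by $\Delta E_i=1\otimes E_i+E_i\otimes K_{\alpha_i}$ and $\Delta F_i=K_{-\alpha_i}\otimes F_i+F_i\otimes1$. By \eqref{E:pivot}, $K_{-\delta}$ is a pivot. We denote this pivotal category by $\cat(\mathfrak g,q)$.

We use the following standard properties of the Drinfeld double \cite{H2,AY}. It has a triangular decomposition whose outer factors $U^\pm$ are copies of $\BB$, in duality under the Hopf pairing. The top component of $\BB$ is a line contained in every non-zero left ideal. The category is braided by the operator
$$R=q^{H\otimes H}\sum_{\beta\geq0}\Theta_\beta,\qquad \Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}.$$
Here $q^{H\otimes H}$ acts on weights $(\mu,\nu)$ by $q^{\brk{\mu,\nu}}$, $\Theta_0=1\otimes1$, and $\Theta_{\alpha_i}$ is a non-zero multiple of $E_i\otimes F_i$.

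Let $V_\lambda$ be the Verma module of highest weight $\lambda+\delta/2$. Its character is $e^\lambda\bb$, where
$$\bb=\prod_{\alpha\in\Phi^+}\ \sum_{k=0}^{r_\alpha-1}e^{((r_\alpha-1)/2-k)\alpha}.$$
We evaluate characters at $\lambda\in\mathfrak h^*$ by the rule $e^\nu(\lambda)=q^{2\brk{\lambda,\nu}}$.

The weights define a grading by $G=\mathfrak h^*/Q$. Set
$$Z=\{z\in Q:\brk{z,Q}\subset r\Z\},\qquad m=|Q/Z|,\qquad \psi(z,\lambda)=q^{2\brk{z,\lambda}},$$
and let $\ve^z$ be the one dimensional module of weight $z$. Then $\chi(z,z')=q^{\brk{z,z'}}=\pm1$.

\begin{lemma}\label{L:wu}
There is $w\in Q$ such that $q^{\brk{z,z}}=q^{\brk{z,w}}$ for all $z\in Z$.
\end{lemma}
\begin{proof}
The characters $z\mapsto q^{\brk{z,a}}$, for $a\in Q$, form a subgroup of the finite group $\Hom(Z,\{\pm1\})$. The map $z\mapsto q^{\brk{z,z}}$ is a character. It is trivial on the common kernel of this subgroup, as one sees by taking $a=z$. So it belongs to the subgroup.
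\end{proof}

We fix such a $w$ and let $v\in G$ be the class of $(w-\delta)/2$. Finally, $X$ is the smallest subset of $G$ which contains the degrees of the non-simple Verma modules and is stable under $g\mapsto-g$ and $g\mapsto g+v$.

\subsection{Decorated manifolds and link presentations}
From now on $\cat$ is a relative spin modular category. A \emph{graph} is a $\cat$-colored ribbon graph whose edges have homogeneous colors and whose coupons preserve the degree.

\begin{defi}
A \emph{decorated manifold} is a compact $3$-manifold $M$ with a graph $T$, a $p_1$-structure $\xi$, and a $G$-spin structure $\sigma$ on $M\setminus T$. We require that the positive $0$-framed meridian of an edge of degree $g$ has holonomy $g+v$. A component of $M$ is \emph{admissible} if it contains a projective edge, or a framed knot $\gamma$ disjoint from $T$ with $\sigma(\gamma)$ generic. A closed manifold is admissible if all its components are.
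\end{defi}

Inside a ball, the graph determines $\sigma$ relative to the boundary. A \emph{skein relation} is a linear relation between decorated manifolds which agree outside a ball, and whose graphs inside the ball satisfy the same relation after applying $F$. We require that the component of the ball has a projective edge which is not contained in the ball.

Let $P$ be the color of a projective edge, and let $V$ be simple of generic degree. The evaluation $P\otimes V^*\otimes V\to P$ has a section. Inserting this section followed by the evaluation is a skein relation which creates an edge colored by $V$. We call this \emph{attaching a $V$-loop}.

A \emph{link presentation} $(L,T)$ consists of a framed oriented link $L\subset S^3$ and a decoration $(T,\sigma)$ of the surgered manifold $S^3(L)$, with $T\subset S^3\setminus L$. The \emph{degree} of a component $L_i$ is $g_i=\sigma(m_i)+v$, where $m_i$ is its meridian. The degrees and $T$ determine $\sigma$, and the parallel $\ell_i$ of $L_i$ satisfies $\sigma(\ell_i)=v$. The presentation is \emph{computable} if all $g_i$ are generic. In that case $L_\Omega$ denotes $L$ with each $L_i$ colored by $\Omega_{g_i}$.

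\section{Moves on link presentations}

In this section the graph $T$ of every presentation has a projective edge. Axiom (A4) is not used before Subsection \ref{SS:cut}.

\subsection{Periodic strands}
The following lemma generalizes a computation of \cite{Spin}.

\begin{lemma}\label{L:per}
Let $(S^3,\Gamma,\sigma)$ be decorated, with a projective edge, and let $K\subset S^3\setminus\Gamma$ be a framed knot colored by $\ve^z$. Then
$$F'(\Gamma\cup K)=\chi(z,z)\,\psi(z,\sigma(K))\,F'(\Gamma).$$
\end{lemma}
\begin{proof}
Changing a crossing of $K$ with a strand of degree $g$ multiplies $F'$ by $\psi(z,\pm g)$. Self-crossings of $K$ can be changed freely. Splitting off and unknotting $K$ therefore gives the factor $\psi(z,\omega(K))\,\psi(z,v)^{\fr(K)}\dim\ve^z$. Now use \eqref{E:hol} and \eqref{E:dim}.
\end{proof}

In particular, a copy of $\ell_i$ colored by $\ve^z$ contributes the sign $\dim\ve^z$. Since $\qd(V\otimes\ve^z)=\dim(\ve^z)\qd(V)$, the number $F'(L_\Omega\cup T)$ does not depend on the choice of the sets $I_g$. Since $\qd(V^*)=\qd(V)$, it does not depend on the orientation of $L$.

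\subsection{Handle slide}
We adapt the argument of \cite[Lemma 5.9]{CGP}.

\begin{lemma}\label{L:slide}
Suppose that a presentation is computable before and after sliding an edge of $T$, or a component of $L$, over another component $L_i$ of $L$. Then the slide does not change $F'(L_\Omega\cup T)$.
\end{lemma}
\begin{proof}
Expand the Kirby colors of the components other than $L_i$. Let $W\in\cat_h$ be the color of the sliding strand, and orient $L_i$ so that this strand runs parallel to it after the slide. The degree of $L_i$ changes from $g$ to $g-h$.

For simple $V\in\cat_g$ and $V'\in\cat_{g-h}$, let $e_{V',V}\in\End(W^*\otimes V)$ be the projector onto the $V'$-isotypic part. Take the diagram before the slide, color $L_i$ by $V$, pull the strand along the band, and insert $e_{V',V}$ where it reaches $L_i$. Let $\phi(V',V)$ be $\qd(V)$ times the value of this diagram. The value before the slide is
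$$\sum_{V\in I_g}\ \sum_{V'}\phi(V',V).$$

After the slide, we insert $\Id_{W\otimes V'}=\sum_V\qd(V)\sum_a x_ay_a$ on the two parallel strands. Here $x_a:V\to W\otimes V'$ and $y_a:W\otimes V'\to V$ are bases with $\mt_V(y_ax_b)=\delta_{ab}$. Move $x_a$ and $y_a$ along $L_i$ to the two sides of the band. Bending their $W$-legs gives morphisms $\tilde x_a:W^*\otimes V\to V'$ and $\tilde y_a:V'\to W^*\otimes V$. These are again dual bases, by the partial trace property, so $e_{V',V}=\qd(V')\sum_a\tilde y_a\tilde x_a$. Hence the value after the slide is
$$\sum_{V'\in I_{g-h}}\ \sum_{V}\phi(V',V).$$

Replacing $(V',V)$ by $(V'\otimes\ve^z,V\otimes\ve^z)$ adds a copy of $\ell_i$ colored by $\ve^z$ and multiplies $\qd(V)$ by $\dim\ve^z$. So it does not change $\phi$. Since $Z$ acts freely, both values are the sum of $\phi$ over the orbits of this diagonal action.
\end{proof}

The same proof applies to $F$ of a tangle, when a strand slides over a $0$-framed Kirby-colored circle around strands of total degree $0$.

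\subsection{Components of arbitrary degree}

\begin{prop}\label{P:eval}
One can assign a number $\brk{L,T}$ to every link presentation so that:
\begin{enumerate}
\item $\brk{L,T}=F'(L_\Omega\cup T)$ if the presentation is computable;
\item $\brk{L,T}$ satisfies the skein relations, is independent of the orientation of $L$, and depends only on the isotopy class of $(T,\sigma)$ in $S^3(L)$;
\item $\brk{L\cup K,T}=\brk{L,T\cup K_\Omega}$ if the components of $K$ have generic degrees.
\end{enumerate}
\end{prop}
\begin{proof}
A \emph{correction} consists in attaching loops and sliding them over components of $L$, along disjoint bands and at most once over each component, so that the result is computable. Sliding a loop of degree $h_i$ over $L_i$ changes $g_i$ to $g_i-h_i$. By (A1) corrections exist, and $h_i$ can be chosen outside any finite union of translates of $X$. We define $\brk{L,T}$ by applying the formula in (1) to a correction.

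Slides along disjoint bands commute, since we can use disjoint parallels on the boundary of one tubular neighborhood of $L_i$. Given two corrections $J_1$ and $J_2$, choose a third one $J_3$, disjoint from both, which also corrects the result of $J_1$ and the result of $J_2$. The result of $J_1$ and $J_3$ together can be reached from the result of either one, through computable presentations. By Lemma \ref{L:slide}, $J_1$ and $J_3$ give the same number. So do $J_2$ and $J_3$. Thus $\brk{L,T}$ is well defined, and (1) holds.

For a skein relation, choose the correction outside the ball. An isotopy of $T$ in $S^3(L)$ is a sequence of isotopies in $S^3\setminus L$ and slides over $L$. For such a slide, choose a correction which avoids its band and works both before and after it, and apply Lemma \ref{L:slide}. This proves (2). For (3), choose a correction which slides only over $L$.
\end{proof}

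\subsection{Kirby moves}

\begin{prop}\label{P:kirby}
Sliding a component of $L$ over another one does not change $\brk{L,T}$. There are constants $\Delta_\pm$ such that adding to $L$ a split unknot $U_\pm$ with framing $\pm1$ multiplies $\brk{L,T}$ by $\Delta_\pm$.
\end{prop}
\begin{proof}
Suppose that $L_j$ slides over $L_i$, giving $L'$. Choose a correction $T'$ of $T$, away from the band, such that the corrected degrees of $L_i$ and $L_j$ also have generic sum and difference. Then $(L,T')$ and $(L',T')$ are computable, and they have the same value by Lemma \ref{L:slide}. In $S^3(L)\cong S^3(L')$, the graph $T'$ is isotopic to $T$ with loops attached. So $\brk{L,T}=\brk{L',T}$ by Proposition \ref{P:eval}(2).

By \eqref{E:hol}, the unknot $U_\pm$ has degree $v$. Correct $L$, and slide one further $V$-loop over $U_\pm$. The new degree of $U_\pm$ is generic by (A1). The effect is to insert in the loop a $(1,1)$-tangle which depends only on $V$ and the sign. It acts by a scalar $\Delta_\pm(V)$, so
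$$\brk{L\sqcup U_\pm,T}=\Delta_\pm(V)\brk{L,T}.$$
Taking $L=\emptyset$ and $F'(T)\neq0$ shows that $\Delta_\pm(V)$ does not depend on $V$.
\end{proof}

\subsection{Cutting}\label{SS:cut}

\begin{prop}\label{P:cut}
Let $A$ be a $0$-framed component of $L$, of any degree. Suppose that it bounds a disc which misses $L\setminus A$ and meets $T$ in two oppositely oriented strands, colored by simple objects $V,V'$ of generic degree. If $V$ and $V'$ lie in different orbits, then $\brk{L,T}=0$. If $V=V'$, then
$$\brk{L,T}=\zeta\,\qd(V)^{-1}\brk{L\setminus A,T'},$$
where $T'$ is obtained by cutting the two strands at the disc and joining them on each side. Moreover $\Delta_+\Delta_-=\zeta$.
\end{prop}
\begin{proof}
Choose a correction which avoids the disc, and apply (A4) to $A$. After the strands are cut, the loop which was slid over $A$ can be retracted across the disc. What remains is a correction of $(L\setminus A,T')$.

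For the last claim, let $T$ be an unknot colored by a simple $V$ of generic degree $h$, split from $U_+\sqcup U_-$. A handle slide turns $U_+\sqcup U_-$ into a Hopf link $A\cup B$ with framings $0$ and $1$. The equation $\sigma(\ell_A)=v$ shows that $B$ has degree $0$. Slide $T$ over $B$, so that $B$ has degree $-h$, and replace $B$ by its Kirby color. We may assume that $V^*\in I_{-h}$. By the first part only the color $V^*$ contributes. Its coefficient is $\qd(V^*)\zeta\qd(V)^{-1}=\zeta$, and the cut graph is isotopic to $T$. Hence $\Delta_+\Delta_-F'(T)=\zeta F'(T)$.
\end{proof}

We fix $\DD,\kappa\in\C^*$ such that $\Delta_\pm=\DD\kappa^{\pm3}$. Then $\DD^2=\zeta$.

\section{The invariant and the TQFT}

\subsection{Main theorems}
We state the results here and prove them in the rest of the paper.

\begin{theo}[The invariant]\label{T:inv}
Let $\cat$ be a relative spin modular category. There is a diffeomorphism invariant $\Nr$ of closed admissible decorated manifolds, multiplicative under disjoint union, with the following properties.
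\begin{enumerate}
\item If $T\subset S^3$ has a projective edge, then $\Nr(S^3,T)=\DD^{-1}\kappa^{s(\xi)}F'(T)$.
\item $\Nr$ satisfies the skein relations.
\item If $M_K$ is obtained from $M$ by surgery on a link $K$ whose components have generic degrees, then $\Nr(M_K,T)=\DD^{-|K|}\Nr(M,T\cup K_\Omega)$.
\item Let $S\subset M$ be a sphere which meets $T$ in two oppositely oriented strands, colored by $V,V'\in I_g$. If $V\neq V'$, then $\Nr(M)=0$. If $V=V'$, then $\Nr(M)=\DD\,\qd(V)^{-1}\Nr(M^S)$. Here $M^S$ is obtained by cutting along $S$ and filling in two mirror image balls, each containing an unknotted arc colored by $V$.
\end{enumerate}
\end{theo}

A \emph{decorated surface} is a closed surface with a $p_1$-structure, finitely many framed signed points with homogeneous colors, and a compatible $G$-spin structure on their complement. It is \emph{admissible} if each component contains a projective point or a curve with generic holonomy.

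Let $\Cob$ be the following symmetric monoidal category. Its objects are all decorated surfaces. Its morphisms are the decorated cobordisms in which every component disjoint from the incoming boundary is admissible. They are taken up to diffeomorphism, isomorphism of coverings and homotopy of $p_1$-structures, all relative to the boundary.

\begin{theo}[The TQFT]\label{T:tqft}
There is a symmetric monoidal functor $\VV:\Cob\to\Vect_Z$ whose value on closed manifolds is $\Nr$.
\end{theo}

For $g\in G$, let $C_g:\Sigma\to\Sigma$ be the cylinder in which transport from the incoming to the outgoing end is the deck transformation $g$. Gluing its two ends gives a closed decorated manifold $\Sigma\times S^1_g$.

\begin{theo}[Verlinde formula]\label{T:verl}
Let $\Sigma$ be connected of genus $n$, with positive points colored by $W_1,\dots,W_k$. For generic $g$,
$$\Nr(\Sigma\times S^1_g)=\zeta^{n-1}\sum_{V\in I_{g+v}}\qd(V)^{2-2n}\prod_{j=1}^kS(W_j,V).$$
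If $\Sigma$ is admissible, this number equals $\sum_{z\in Z}\chi(z,z)\psi(z,g)\dim\VV_z(\Sigma)$.
\end{theo}

\begin{theo}[Quantum groups]\label{T:qg}
Let $\mathfrak g$ and $q$ be as in Subsection \ref{SS:qg}.
\begin{enumerate}
\item $\cat(\mathfrak g,q)$ is a relative spin modular category.
\item Let $\Sigma$ be as in Theorem \ref{T:verl}, admissible and of genus $n\geq1$. Then $\dim\VV_z(\Sigma)$ is $m^n$ times the coefficient of $e^z$ in $\bb^{2n-2}\prod_j\ch W_j$. If there are no marked points, the total dimension is $m$ for $n=1$, and $\big(m(\dim\BB)^2\big)^{n-1}$ for $n\geq2$.
\item No symmetric monoidal functor from the category of all decorated cobordisms, to $\Vect_Z$ or to super vector spaces, agrees with $\Nr$ on closed admissible manifolds.
\end{enumerate}
\end{theo}

\begin{cor}\label{C:sl2}
Let $\mathfrak g=\slt$ and $q=e^{i\pi/r}$ with $4\mid r$, and let $\Nr_r$ be the invariant of \cite{Spin}. Then $\DD^{-1-b_1(M)}\kappa^{s(\xi)}\Nr_r$ extends to a TQFT on admissible $\C/2\Z$-spin cobordisms, with values in $\Z$-graded vector spaces with the ordinary symmetry. For an unmarked surface of genus $n\geq1$ with a non-integral structure, the part of degree $k$ has dimension $(r/2)^n$ times the coefficient of $x^{kr}$ in
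$$\left(\frac{x^r-x^{-r}}{x-x^{-1}}\right)^{2n-2}.$$
\end{cor}

For example, for $r=4$ and $n=2$ the dimensions in degrees $-1,0,1$ are $8,16,8$.

\subsection{Proof of the invariance}

\begin{proof}[Proof of Theorem \ref{T:inv}]
It is enough to define $\Nr$ on connected manifolds.

\emph{Manifolds with a projective edge.} Choose a link presentation and set
$$\Nr(M,T)=\DD^{-1-|L|}\,\kappa^{s(\xi)-3\sign(L)}\,\brk{L,T},$$
where $\sign(L)$ is the signature of the linking matrix. By Kirby's theorem, every orientation preserving diffeomorphism $S^3(L)\to S^3(L')$ is isotopic to one induced by isotopies, orientation changes, handle slides, and additions or removals of split unknots $U_\pm$ (see \cite{K} and \cite[Theorem 5.2]{CGP}). Before each move we may isotope $T$ out of the way. So Propositions \ref{P:eval} and \ref{P:kirby} show that $\Nr$ is an invariant. Properties (1) and (2) are clear. Surgery does not change $s(\xi)-3\sign(L)$, so (3) follows from Proposition \ref{P:eval}(3).

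\emph{The birth move.} Let $\gamma\subset M\setminus T$ be a framed knot with generic holonomy. Let $\gamma_+$ and $\gamma_-$ be two parallel copies of $\gamma$, with the framing changed by $+1$ and $-1$. Surgery on $\gamma_+\cup\gamma_-$ gives back $M$, by a diffeomorphism which is the identity outside a tubular neighborhood of $\gamma$. Use it to pull back $\sigma$.

In the surgered manifold the meridian of $\gamma_\pm$ is homologous to $\mp\gamma$. So the degree of $\gamma_\pm$ lies in $\mp\sigma(\gamma)+\{0,v\}$ and is generic. A handle slide turns $\gamma_+$ into a $0$-framed meridian of $\gamma_-$, so the trace of the surgery has signature zero. Put $B(\gamma)=\DD^{-2}(\gamma_+\cup\gamma_-)_\Omega$. If $T$ has a projective edge, then (3) gives
\begin{equation}\label{E:birth}
\Nr(M,T)=\Nr(M,T\cup B(\gamma)).
\end{equation}

If $T$ has no projective edge, we take \eqref{E:birth} as the definition. Two disjoint choices $\gamma,\gamma'$ both give $\Nr(M,T\cup B(\gamma)\cup B(\gamma'))$, so this is well defined. Property (3) extends to this case by adding $B(\gamma)$ to both sides, with $\gamma$ a meridian of $K$.

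\emph{Property (4).} Suppose first that $S$ does not separate. Present the filled manifold so that the two balls lie side by side. Then $M$ is presented by adding a $0$-framed unknot $A$ as in Proposition \ref{P:cut}. This does not change $\sign(L)$, and we obtain either $0$ or the factor $\DD^{-1}\zeta\qd(V)^{-1}=\DD\,\qd(V)^{-1}$.

Suppose now that $S$ separates. Choose a presentation in which $S$ splits $L$, and correct each half on its own side of $S$. Each side evaluates to a morphism between $V$ and $V'$, which vanishes if $V\neq V'$. If $V=V'$, both morphisms are scalars, and
$$\brk{L,T}=\qd(V)^{-1}\brk{L_1,T_1}\brk{L_2,T_2},$$
where $(L_i,T_i)$ present the two components of $M^S$. This gives the same factor.
\end{proof}

\subsection{Graphs with sources}
We now allow a graph to have a finite ordered list of \emph{sources}. A source of \emph{charge} $z$ is a univalent interior vertex from which an edge colored by $\ve^z$ starts. This edge has degree $0$, so $\sigma$ extends uniquely across it. The ribbon determines a frame at the source, and a lift of this frame to the covering $\sigma$ is part of the data.

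Let $M$ be closed, connected and admissible, with sources of charges $z_1,\dots,z_n$. If $\sum z_k\neq0$ we set $\Nr(M)=0$. Otherwise we \emph{close} the sources as follows. Place in $M\setminus T$ a small coupon $\unit\to\ve^{z_1}\otimes\dots\otimes\ve^{z_n}$ labeled by the identity, and lift its frame to the covering. Join its $k$-th leg to the $k$-th source by a ribbon $a_k$. Transport along $a_k$ takes the lift at the coupon to the lift at the source, translated by an element $\sigma(a_k)\in G$. If $\widehat T$ is the resulting graph, we set
$$\Nr(M,T)=\Nr(M,\widehat T)\prod_k\psi(z_k,\sigma(a_k))^{-1}.$$

\begin{lemma}\label{L:source}
This number is independent of the choices. Moreover:
\begin{enumerate}
\item[(a)] exchanging two consecutive sources gives
$$\Nr(\dots,z,z',\dots)=\chi(z,z')\,\Nr(\dots,z',z,\dots);$$
\item[(b)] translating the lift at a source of charge $z$ by $g$ multiplies $\Nr$ by $\psi(z,g)$;
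\item[(c)] consecutive blocks of sources of total charge $0$ may be closed by separate coupons.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{E:birth} we may assume that there is a projective edge. Changing the lift at the coupon multiplies the result by $\psi(\sum z_k,g)=1$. The coupon can be moved by an isotopy which drags the ribbons along. So it remains to compare two systems of ribbons with the same ends.

Choose a computable presentation which avoids both systems. In $S^3$ they are related by isotopies, crossing changes and full twists. A crossing change of $a_k$ with a strand of degree $g$ adds $\pm g$ to $\sigma(a_k)$ and multiplies $F'$ by $\psi(z_k,\pm g)$. Crossing changes among the ribbons affect neither quantity. A full twist adds $v$ to $\sigma(a_k)$ and multiplies $F'$ by $\psi(z_k,v)$, by (A3). In each case the two changes cancel.

For (a), insert a crossing just above the coupon. Statement (b) follows from the definition. For (c), move the coupons next to each other, match their lifts and merge them.
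\end{proof}

For a disconnected closed manifold, we use rule (a) to make the sources of each component consecutive, and then take the product over the components. The order of the components is irrelevant, since the product vanishes unless each of them has total charge $0$.

\begin{lemma}\label{L:local}
Properties (2), (3), (4) of Theorem \ref{T:inv} and Equation \eqref{E:birth} hold in the presence of sources. Moreover, an edge colored by $\ve^z$ can be broken into two pieces, by a local modification which adds two sources of charges $z$ and $-z$ and does not change $\Nr$.
\end{lemma}
\begin{proof}
For (2), (3) and \eqref{E:birth}, and for (4) when $S$ does not separate, close the sources away from the modification.

Suppose that $S$ separates, and let $z$ be the total charge on one side. If $z=0$, close the two sides separately, using (a) and (c). If $z\neq0$, then $\Nr(M^S)=0$ by definition. In $M$, place the closing coupon on the other side. The first side then evaluates to a morphism between one of $V,V'$ and the tensor product of the other with $\ve^z$. This morphism vanishes because $Z$ acts freely and $V,V'\in I_g$.

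For the last claim, write the identity of $\ve^z$ as a zigzag made of the identity coupons $\unit\to\ve^z\otimes\ve^{-z}$ and $\ve^{-z}\otimes\ve^z\to\unit$. Erase the first coupon. Its legs become two sources, which we put at the head of the list, with lifts coming from one lift of the frame of the coupon. By (c), this does not change $\Nr$.
\end{proof}

\subsection{Construction of the TQFT}
Consider admissible cobordisms with sources. We pair $M:\emptyset\to\Sigma$ with $M':\Sigma\to\emptyset$ by $\Nr(M'\circ M)$, listing the sources of $M$ first. Let $\VV_z(\Sigma)$ be the space freely generated by the cobordisms $M$ of total charge $z$, divided by the kernel of this pairing. Set $\VV(\Sigma)=\bigoplus_z\VV_z(\Sigma)$.

Gluing makes $\VV$ a functor from $\Cob$ to $Z$-graded vector spaces. By multiplicativity, $\VV(\emptyset)=\C$ in degree $0$, and a closed manifold acts on it by $\Nr$. The relations of Lemma \ref{L:local} are local, so they hold in $\VV(\Sigma)$.

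\begin{lemma}\label{L:span}
Let $H$ be a connected compact $3$-manifold with boundary $\Sigma$. Then $\VV(\Sigma)$ is spanned by the decorations of $H$, with sources, which have a projective edge.
\end{lemma}
\begin{proof}
Let $M$ be a generator. By \eqref{E:birth} we may assume that each of its components has a projective edge. If $M$ is empty, we replace it by a multiple of $S^3$ containing a projective unknot. Attach a $V$-loop in each component, with the same $V$. Property (4), read backwards, shows that $M$ is proportional to a connected sum of its components along these loops. So we may assume that $M$ is connected.

Then $M$ is obtained from $H$ by surgery on a link $K$ in the interior. Attach loops and slide them over $K$ to make all the degrees of $K$ generic. These slides are isotopies in $M$. Now apply property (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tqft}]
Disjoint union, with concatenation of the lists of sources, defines a map
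$$\mu:\VV(\Sigma_1)\otimes\VV(\Sigma_2)\to\VV(\Sigma_1\sqcup\Sigma_2).$$
It is well defined. Indeed, gluing a generator for one surface to a cobordism $\Sigma_1\sqcup\Sigma_2\to\emptyset$ gives an admissible cobordism from the other surface to $\emptyset$, and reordering the lists costs a factor which depends only on the total charges. The map $\mu$ is natural, associative and unital. By Lemma \ref{L:source}(a), it is compatible with the symmetry of $\Vect_Z$.

\emph{Injectivity.} The pairing of $M_1\sqcup M_2$ with $M_1'\sqcup M_2'$ is $\Nr(M_1'\circ M_1)\Nr(M_2'\circ M_2)$, up to a non-zero factor depending only on the four total charges. The cobordisms $M_i'$ separate the points of $\VV(\Sigma_i)$. So their disjoint unions separate the points of the tensor product.

\emph{Surjectivity.} Apply Lemma \ref{L:span} to $H=H_1\#H_2$, where $H_i$ is connected with boundary $\Sigma_i$. Let $S$ be the sphere of the connected sum. The strands which cross $S$ have a tensor product $W$ of degree $0$, since the sum of their meridians is null-homologous in $S\setminus T$.

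Attach a $V$-loop with $V\in I_g$, and push a finger of it through $S$. The object $W\otimes V$ lies in $\cat_g$, so it is a direct sum of objects $V'\otimes\ve^z$ with $V'\in I_g$. We obtain a linear combination of graphs which meet $S$ in three strands: two colored by $V'$ and $\ve^z$, and one colored by $V$ with the opposite orientation. Break the $\ve^z$-strand by Lemma \ref{L:local}, and retract its two pieces off $S$. By property (4), each term is now zero or proportional to the disjoint union of an admissible decoration of $H_1$ and one of $H_2$.

\emph{Finite dimension.} If $\Sigma$ is admissible, the two bent cylinders over $\Sigma$ are morphisms of $\Cob$. So $\Sigma$ is dualizable. Since $\VV$ is monoidal, $\VV(\Sigma)$ is dualizable, hence finite dimensional.

Let $\Sigma$ be any connected decorated surface. Add two points of opposite signs in a small disc, colored by a simple $V$ of generic degree. This gives an admissible surface $\Sigma^+$. Let $U:\Sigma^+\to\Sigma$ be the cylinder in which the two points are joined by an arc. By Lemma \ref{L:span}, $\VV(\Sigma)$ is spanned by connected manifolds with a $V$-loop. Pulling the loop to the boundary shows that each of them factors through $U$. Thus $\VV(\Sigma)$ is a quotient of $\VV(\Sigma^+)$. Disconnected surfaces follow by monoidality.
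\end{proof}

\subsection{Proof of the Verlinde formula}

\begin{proof}[Proof of Theorem \ref{T:verl}]
Let $\Pi$ be $\Sigma$ minus an open disc containing no marked point. The manifold
$$M_\Pi=\partial(\Pi\times D^2)=\Pi\times S^1\cup\partial\Pi\times D^2$$
is an open book, and $\Sigma\times S^1$ is obtained by surgery on its binding $\partial\Pi\times\{0\}$, with the framing of the page. Orient the binding so that $\{x\}\times S^1$ is a positive meridian. Then it has degree $g+v$. The product $p_1$-structure extends over $\Sigma\times D^2$, and the trace of the surgery has zero intersection form. So $s=0$ on both manifolds. By property (3),
$$\Nr(\Sigma\times S^1_g)=\DD^{-1}\sum_{V\in I_{g+v}}\qd(V)\,\Nr(M_\Pi,\text{binding colored by }V).$$

A properly embedded arc $a\subset\Pi$ gives a sphere $\partial(a\times D^2)$ which meets the binding twice. Cutting along it as in property (4) gives the open book whose page is $\Pi$ cut along $a$. After $2n$ cuts the page is a disc. We are left with $S^3$ containing an unknot colored by $V$, with meridians colored by the $W_j$. Thus
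$$\Nr(M_\Pi,\text{binding colored by }V)=\big(\DD\,\qd(V)^{-1}\big)^{2n}\,\DD^{-1}\qd(V)\prod_jS(W_j,V).$$
This proves the first formula.

For a generator $M$ of $\VV_z(\Sigma)$, the deck transformation $g$ identifies $C_g\circ M$ with $M$ in which the lifts at all sources are translated by $g$. By Lemma \ref{L:source}(b), $C_g$ acts on $\VV_z(\Sigma)$ by $\psi(z,g)$. If $\Sigma$ is admissible, then $\Sigma\times S^1_g$ is the categorical trace of $C_g$. The functor $\VV$ preserves traces, and the trace in $\Vect_Z$ counts degree $z$ with the sign $\chi(z,z)$. This gives the second formula.
\end{proof}

\section{The case of unrolled quantum groups}

In this section $\cat=\cat(\mathfrak g,q)$.

\subsection{Verification of the axioms}
Generic semi-simplicity, the ribbon structure and the m-trace go back to \cite{GP} at odd roots of unity and to \cite{R} at more general orders. We include short proofs which cover all our cases and our choice of pivot. The proof of (A4) follows the transparency argument of \cite{DGP}.

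\begin{proof}[Proof of Theorem \ref{T:qg}(1)]
\emph{Axiom (A1).} Let $E_\delta$ and $F_\delta$ span the top components of $U^+$ and $U^-$. Consider the Verma module generated by a vector $x$ of highest weight $\mu$. Every non-zero submodule contains $F_\delta x$, so the module is simple if and only if $E_\delta F_\delta x\neq0$.

The commutation relations give $E_\delta F_\delta x=q^{\brk{\mu,\delta}}p\,x$, where $p$ is a polynomial in the variables $q^{-2\brk{\mu,\alpha_i}}$. Its constant term is a non-zero multiple of the Hopf pairing of $E_\delta$ with $F_\delta$, so $p\neq0$ (see also \cite{HY}). These variables take only finitely many values on a coset of $Q$. Hence the preimage of $X$ in $\mathfrak h^*$ is the zero set of a non-zero entire function. So finitely many translates of $X$ do not cover $G$.

Let $g$ be generic. The simple objects of $\cat_g$ are the Verma modules $V_\lambda$ of degree $g$. By dimension, they are also lowest weight Verma modules. Consider an extension $0\to V_\mu\to Y\to V_\lambda\to0$. Unless $\mu>\lambda$, the highest weight vector of $V_\lambda$ lifts to a vector killed by all $E_i$. Unless $\mu<\lambda$, its lowest weight vector lifts to a vector killed by all $F_i$. So the extension splits, and $\cat_g$ is semi-simple. In particular $V_\lambda$ is projective, and $\cat$ has enough projectives.

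\emph{Ribbon structure.} Let $\theta$ and $\theta'$ be the right and left partial traces of the braiding. On a module generated by a vector of highest weight $\mu$, the form of $R$ shows that
\begin{equation}\label{E:twist}
\theta=q^{\brk{\mu,\mu-\delta}}.
\end{equation}
On $V_\lambda$ this is $q^{\brk{\lambda,\lambda}-\brk{\delta,\delta}/4}$. In generic degree $V_\lambda^*\cong V_{-\lambda}$, so $\theta'=\theta$ there. Now $\theta'\theta^{-1}$ is a monoidal natural automorphism of the identity. For any homogeneous $W$ there is a non-zero $V$ such that $V$ and $W\otimes V$ have generic degrees. So $\theta'=\theta$ on $W$, and $\cat$ is ribbon.

\emph{The m-trace.} Let $P$ be the projective cover of $\unit$. It is also the injective hull of a simple module $Y$, of some highest weight $\nu\in Q$. Let $V$ and $V'$ be simple of the same generic degree. By semi-simplicity, $\Hom(P\otimes V,V')$ and $\Hom(V',P\otimes V)$ have the same dimension. This means that $\unit$ and $Y$ occur equally often as composition factors of $V'\otimes V^*$.

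The highest weight of $V'\otimes V^*$ can be any element of $Q$. Taking it equal to $0$ gives $\nu\leq0$, and taking it equal to $\nu$ gives $0\leq\nu$. So $Y=\unit$, that is, $\cat$ is unimodular. By \cite{GKP}, a locally finite unimodular pivotal category with enough projectives has a non-zero right m-trace on its projective objects. In a ribbon category this trace is two-sided.

\emph{Axioms (A2) and (A3).} The first follows from the form of $R$ and from $V_\lambda\otimes\ve^z\cong V_{\lambda+z}$. Each $I_g$ has $m$ elements. By \eqref{E:twist} and Lemma \ref{L:wu}, the twist of $\ve^z$ is
$$q^{\brk{z,z-\delta}}=q^{\brk{z,w-\delta}}=\psi(z,v).$$

\emph{Hopf links.} Applying the double braiding to a highest weight vector of $V_\lambda$ gives
\begin{equation}\label{E:S}
S(W,V_\lambda)=(\ch W)(\lambda).
\end{equation}
In particular $S(V_\mu,V_\lambda)=q^{2\brk{\lambda,\mu}}\bb(\lambda)$. Cutting a Hopf link along either component shows that $\qd(V_\lambda)\bb(\lambda)$ is a constant $c_0$, for $V_\lambda$ of generic degree. This constant is not zero, because $\bb$ is a non-zero entire function.

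\emph{Axiom (A4).} Let $f$ be as in (A4), and let $I$ be its image. Sliding a strand colored by $Y\in\cat_0$ over the circle does not change the degree of the circle. So the tangle version of Lemma \ref{L:slide} gives $c_{I,Y}\,c_{Y,I}=\Id_{Y\otimes I}$.

Take for $Y$ the Verma module generated by a vector $x$ of highest weight $0$. For $y\in I$ we have $c_{Y,I}(x\otimes y)=y\otimes x$, hence $c_{I,Y}(y\otimes x)=x\otimes y$. The term $\Theta_{\alpha_i}$ shows that $F_ix\otimes E_iy=0$, so $E_iy=0$. In the same way, the Verma module of lowest weight $0$ gives $F_iy=0$. By \eqref{E:EF}, $I$ is a direct sum of modules $\ve^z$.

Now $\Hom(V\otimes V'^*,\ve^z)\cong\Hom(V,\ve^z\otimes V')$. So $f=0$ if $V$ and $V'$ lie in different orbits, and $f=a\operatorname{coev}_V\circ\operatorname{ev}_V$ for a scalar $a$ if $V=V'$. In the latter case we compute $\mt(f)=a\,\qd(V)$ by cutting the circle. With $V=V_\lambda$ we get
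$$a\,\qd(V)=\sum_{V_\mu\in I_h}\qd(V_\mu)^2\,S(V_\lambda,V_\mu)\,S(V_{-\lambda},V_\mu)=mc_0^2 .$$
Thus (A4) holds with $\zeta=mc_0^2$.
\end{proof}

\subsection{Dimensions and admissibility}

\begin{proof}[Proof of Theorem \ref{T:qg}(2)]
Write $\bb^{2n-2}\prod_j\ch W_j=\sum_\beta\pi_\beta e^\beta$. All exponents lie in $Q$, because the degrees of the $W_j$ add up to $0$. Let $\tilde g\in\mathfrak h^*$ represent a generic $g$. The modules $V_\lambda$ of degree $g+v$ are those with $\lambda\in\tilde g+w/2+Q$. By Theorem \ref{T:verl} and \eqref{E:S},
\begin{align*}
\Nr(\Sigma\times S^1_g)&=m^{n-1}\sum_{a\in Q/Z}\ \sum_\beta\pi_\beta\,q^{2\brk{\tilde g+w/2+a,\beta}}\\
&=m^n\sum_{z\in Z}\pi_z\,q^{\brk{w,z}}\psi(z,g).
\end{align*}
Here $q^{\brk{w,z}}=\chi(z,z)$, by Lemma \ref{L:wu}. The functions $\psi(z,\cdot)$ are linearly independent on the dense set of generic elements. So the second formula of Theorem \ref{T:verl} gives $\dim\VV_z(\Sigma)=m^n\pi_z$.

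Without marked points, the total dimension is therefore $m^{n-1}\sum_{a\in Q/Z}\bb(a)^{2n-2}$. This is $m$ for $n=1$. If $a\in Q\setminus Z$, some $q^{2\brk{a,\alpha_i}}$ is a non-trivial $r_{\alpha_i}$-th root of unity, so $\bb(a)=0$. Since $\bb(0)=\dim\BB$, the formula for $n\geq2$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:qg}(3)]
Suppose that such a functor exists. In the category of all cobordisms the unmarked sphere is dualizable, so its state space is finite dimensional. The cylinders $C_g$ define an action of $G$ on this space, and $\Nr(S^2\times S^1_g)$ is the graded trace of $g$ when $g$ is generic. Hence these numbers are bounded as $g$ runs over the generic elements of finite order.

Let $\lambda\in Q\otimes\mathbb Q$ be such that the class $g$ of $\lambda-w/2$ is generic. It has finite order. The first formula of Theorem \ref{T:verl} gives
$$\Nr(S^2\times S^1_g)=\frac1m\sum_{a\in Q/Z}\bb(\lambda+a)^{-2}.$$
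On $Q\otimes\R$ the function $\bb$ is real, so all the terms are positive. It vanishes at any real point where $q^{2\brk{\lambda,\alpha_1}}$ is a non-trivial $r_{\alpha_1}$-th root of unity. The allowed values of $\lambda$ are dense in $Q\otimes\R$, so the sum is unbounded. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sl2}]
Identify a weight with its eigenvalue for $H$, so that $Q=2\Z$. Then $G=\C/2\Z$, $Z=r\Z$, $m=r/2$ and $\delta=2(r-1)$. Since $q^{r^2/2}=1$, we have $\chi=1$ and we can take $w=0$. This gives $v=\bar1$ and $X=\Z/2\Z$. With the normalization $c_0=-r$, the ribbon category, the modified dimensions and the Kirby colors are those of \cite{Spin}, and $\Delta_\pm$ are the scalars of the stabilization move used there.

Let $b_\pm$ be the numbers of positive and negative eigenvalues of the linking matrix of $L$. On a computable presentation,
$$\Nr_r=\Delta_+^{-b_+}\Delta_-^{-b_-}F'(L_\Omega\cup T).$$
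For integral structures, \cite{Spin} first applies a Hopf stabilization, which is a skein relation. Since $|L|=b_++b_-+b_1(M)$, Theorem \ref{T:inv} gives $\Nr=\DD^{-1-b_1(M)}\kappa^{s(\xi)}\Nr_r$. The rest follows from Theorems \ref{T:tqft} and \ref{T:qg}.
\end{proof}

\begin{rem}
One can take $v=0$, and so dispense with spin structures, exactly when $q^{\brk{z,z-\delta}}=1$ for all $z\in Z$. For $\mathfrak{sl}(l)$ and $q=e^{i\pi/r}$, the group $Z/rQ$ consists of the weights $rk\varpi_1$ with $l\mid rk$, where $\varpi_1$ is the first fundamental weight. Their twist is $(-1)^{k(l-1)(r-1+rk/l)}$. So $v=0$ is impossible precisely when $l$ is even and $r$ is divisible by a higher power of $2$ than $l$. For $l=2$ this is the condition $4\mid r$ of \cite{Spin}.
\end{rem}

\end{document}
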